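# The Chiral Equivariant Cohomology of a Point

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the chiral equivariant cohomology of a point, in every degree and weight, for every compact simple Lie group $G$. The answer is assembled from the highest weight vectors of a superalgebra acting on the BRST cohomology of the semi-infinite Weil complex, and from a free superalgebra attached to the exponents of $G$. The main step is a computation of the higher cohomology of $\mathfrak g[t]$ with coefficients in the adjoint $\beta\gamma$-system, by localization and wall crossing. We obtain explicit formulas for the character when $G=SU(N)$, and for the ranks over $H^*_G(pt)$ for all $G$. We also show that classes of odd degree exist unless $G$ has type $A_1$ or $A_2$.

Keywords: chiral equivariant cohomology, semi-infinite Weil algebra, current algebra cohomology, wall crossing, Chern-Simons forms.

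**Contents**

1. Introduction
2. Background
3. Abelianization
4. Higher Cohomology of the Current Algebra
5. The Chiral Point Algebra
6. Unitary Case
7. Concluding Remarks

## 1. Introduction

### 1.1. Chiral equivariant cohomology

In [18], Lian and Linshaw attached to a compact connected Lie group $G$ a cohomology theory with values in vertex algebras. Its coefficient ring $\mathbf H^*_G(\mathbb C)$, the *chiral point algebra*, is the basic cohomology of the semi-infinite Weil complex $\mathcal W=\mathcal E(\mathfrak g)\otimes\mathcal S(\mathfrak g)$.

For simple $G$, this ring controls the non-classical part of the theory. Let $M$ be a $G$-manifold, and let $\mathcal Q'(M)$ be the subalgebra of its chiral de Rham complex generated by differential forms. Lian-Linshaw-Song proved that in positive weights
$$\mathbf H_G^*(\mathcal Q'(M))_+\cong \mathbf H^*_G(\mathbb C)_+\otimes H^*(M^G)$$
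([19], Theorem 1.6).

The chiral point algebra of a torus was computed in [18], and the general case reduces to tori and simple groups [20]. For simple $G$, the paper [18] describes the weights zero and one, and exhibits a Virasoro class in weight two. For $SU(2)$, Linshaw constructed an infinite family of further classes [20]. Question 8.3 of [19] asks for the character
$$\chi(G)=\sum_{k,n}\dim \mathbf H^k_G(\mathbb C)[n]\,z^kq^n .$$
The obstacle is that the basic complex is a commutant for an action that is not completely reducible, and no description of this commutant is available.

### 1.2. BRST cohomology of the Weil complex

The differential of $\mathcal W$ is the sum of a BRST differential $J$ and a Koszul differential $K$. The cohomology of $J$ was studied by Feigin-Frenkel [8] and Akman [1]. Its relative version $\mathbf V=\bigoplus_m\mathbf V^m$, graded by ghost number, is the vertex algebra of $\mathcal N=4$ super Yang-Mills theory [5].

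Beem-Garner [4], extending [10], proved a hard Lefschetz theorem for $\mathbf V$. The Lefschetz operator $u_1$ is the standard 2-cocycle of the loop algebra. For $SU(N)$, He has given strong generators of $\mathbf V$ [12]. As noted in [19], the BRST cohomology differs from the chiral point algebra.

### 1.3. The chiral point algebra of a simple group

Let $1=e_1<e_2\le\dots\le e_r$ be the exponents of $G$. Put
$$\mathcal A=\mathbb C[x_2,\dots,x_r]\otimes\Lambda[\epsilon_2,\dots,\epsilon_r].$$
Give $x_i$ degree $-2e_i$ and *charge* $e_i$, and give $\epsilon_i$ degree $1-2e_i$ and charge $2e_i-1$. All of them have weight zero. Let $\mathcal A_m$ be the subspace of charge $m$, and put
$$\mathbf U_m=\{v\in\mathbf V^m \mid u_1v=Kv=0\}.$$
Our main result (Theorem 5.2) is an isomorphism of degree-weight graded spaces
$$\mathbf H^*_G(\mathbb C)\cong\bigoplus_{m\ge0}\mathcal A_m\otimes\mathbf U_m. \tag{1.1}$$

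This expresses $\chi(G)$ through the character of $\mathbf V$ and the exponents. For every $G$ it gives the rank of each weight space over $H_G^*(pt)$ in closed form, and it shows that odd classes occur in all types except $A_1$ and $A_2$. For $G=SU(N)$, it leads to an explicit constant term formula for $\chi(G)$.

The proof never describes the basic complex. That complex is the bottom row of a spectral sequence whose limit vanishes in positive weight, so its cohomology can be recovered from the other rows. These rows are the higher cohomology groups of $\mathfrak g[t]$ with coefficients in $\mathcal W_{hor}$, and we compute all of them.

We follow Fishel-Grojnowski-Teleman [9] in restricting to regular arcs and in building cocycles from characteristic classes. The new ingredient is a vanishing theorem (Theorem 3.2), which allows us to cross the walls of the affine Weyl group without changing the higher cohomology.

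## 2. Background

### 2.1. The semi-infinite Weil algebra

*Notations.* The theory depends only on $\mathfrak g$, so from now on $G$ is the simply connected complex group with simple Lie algebra $\mathfrak g$. We fix a maximal torus $T$, with Lie algebra $\mathfrak t$ and Weyl group $W$. We identify $\mathfrak g=\mathfrak g^*$ by the Killing form $\langle\,,\rangle$, and write $\mathrm{cas}(\lambda)$ for the Casimir eigenvalue on the irreducible module $V_\lambda$. Let $P_1=\langle\,,\rangle,P_2,\dots,P_r$ be generators of $S(\mathfrak g^*)^G$ of degrees $e_i+1$. Brackets of operators are super brackets.

The algebra $\mathcal W$ is generated by $\mathfrak g$-valued fields $b,c,\beta,\gamma$ of weights $1,0,1,0$ and degrees $-1,1,-2,2$. We write $a(n)$ for Fourier modes as in [18], and $b_n,c_n,\beta_n,\gamma_n$ for the modes of the generators that lower weight by $n$. Thus
$$\mathcal S=\mathbb C[\gamma_0,\gamma_{-n},\beta_{-n}]_{n>0}.$$
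Let $\nu$ be the number of $\gamma$'s minus the number of $\beta$'s.

The currents $\Theta$ make $\mathcal S$ a module over the affine algebra $\hat{\mathfrak g}$, with central extension given by $-\langle\,,\rangle$. Its Sugawara element is $L_{\mathcal S}=-{:}\langle\Theta,\Theta\rangle{:}$.

The differential is $D=J+K$, with $K=\sum_n\langle\gamma_n,b_{-n}\rangle$. We have $J^2=K^2=[J,K]=0$, and
$$Dc=\gamma-\tfrac12[c,c],\qquad D\gamma=[\gamma,c].$$
Put
$$h=\langle\beta,\partial c\rangle(1),\qquad \sigma=\langle\Theta,b\rangle(1),\qquad \Omega=L_{\mathcal S}(1)+(\text{weight carried by } b,c).$$
The proofs of Lemma 5.13 and Theorem 7.16 of [18] show that
$$[J,h]=0,\qquad [K,h]=\mathrm{wt},\qquad [J,\sigma]=-\Omega. \tag{2.1}$$

### 2.2. The relative complex

A *module* will mean a $\hat{\mathfrak g}$-module graded by weight, with finite-dimensional weight spaces and weights bounded below. For a module $M$ of level zero, the relative semi-infinite complex [10] is
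$$C(M)=\big(\mathcal S\otimes M\otimes\Lambda[b_{-n},c_{-n}]_{n>0}\big)^G .$$
Its differential $J$ is formed with the currents of $\mathcal S\otimes M$. The complex is bigraded by the number $p$ of $b$'s and the number $j$ of $c$'s. The ghost number is $j-p$, and the degree is $2\nu+j-p$. In each weight $p$ and $j$ are bounded, and the subspaces of fixed weight and fixed $\nu$ are finite-dimensional.

Let $\Phi^m(M)$ be the cohomology in ghost number $m$. We put $C=C(\mathbb C)\subset\mathcal W$ and $\mathbf V^m=\Phi^m(\mathbb C)$.

We have $J=d'+d''$, with bidegrees $(-1,0)$ and $(0,1)$. The operator $d''$ is the Chevalley-Eilenberg differential of $(\mathfrak g[t],\mathfrak g)$ with coefficients in $\mathcal S\otimes M\otimes\Lambda^pB$, where $B=\mathfrak g[t,t^{-1}]/\mathfrak g[t]$.

The operators $K,h,\sigma,\Omega$ preserve $C$. There $K=K'+K''$, with bidegrees $(1,0)$ and $(0,-1)$. The operator $\sigma$ has components of the same two bidegrees, and $h$ has components of bidegrees $(-1,0)$ and $(0,1)$.

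Write $H^j_{\mathfrak g[t]}(X)=H^j(\mathfrak g[t],\mathfrak g;X)$, and put
$$R^{p,j}=H^j_{\mathfrak g[t]}(\mathcal S\otimes\Lambda^pB),\qquad \mathbf N^j=R^{0,j}.$$
By definition, $\mathcal W_{bas}=R^{\bullet,0}$.

We use two standard properties of semi-infinite cohomology [10][22].

- *Shapiro's lemma.* If $E$ is a finite-dimensional graded $\mathfrak g[t]$-module and $\mathrm{Ind}\,E$ is the induced module of level zero, then $\Phi^j(\mathrm{Ind}\,E)=H^j_{\mathfrak g[t]}(\mathcal S\otimes E)$, naturally in $E$.
- *Duality.* For fixed weight and $\nu$, the space $\Phi^{-m}(M)$ is dual to $\Phi^m(M^\vee)$, where $M^\vee$ is the contragredient module. Here $\mathcal S$ is self-dual through the form for which $\gamma_n$ is adjoint to $\beta_{-n}$.

A *ghost operator* is a $G$-invariant formal series of weight zero in the $c_n$, $n\ne0$. It acts on $C$, because all but finitely many of its terms kill a given vector. An example is the 2-cocycle
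$$u_1=\sum_{n>0}n\langle c_{-n},c_n\rangle ,$$
which commutes with $J$ and $h$.

### 2.3. The loop algebra

Let $W^0$ be the set of elements $w$ of the affine Weyl group such that $w^{-1}\alpha>0$ for all positive roots $\alpha$ of $\mathfrak g$. For $w\in W^0$, let $V_w$ be the irreducible $\mathfrak g$-module of highest weight $w\rho-\rho$. We place it in weight $n_w$, which equals its Casimir eigenvalue. Put $\Delta_w=\mathrm{Ind}\,V_w$, and let $L_w$ be its simple quotient. Thus $L_1=\mathbb C$.

Ext groups are taken among graded modules with non-negative weights. Then
$$\mathrm{Ext}^j_{\hat{\mathfrak g}}(\mathrm{Ind}\,E,X)=\mathrm{Ext}^j_{\mathfrak g[t]}(E,X)$$
is the weight zero part of $H^j_{\mathfrak g[t]}(\mathrm{Hom}(E,X))$. We need four known results.

**(F1)** [11] Let $E$ be an irreducible graded $\mathfrak g[t]$-module. Then $\mathrm{Ext}^j(E,\mathbb C)$ is one-dimensional if $E=V_w$ and $j=\ell(w)$, and is zero otherwise. A composition factor $V_\lambda$ of $\Lambda^pB$ in weight $n$ has $n=\mathrm{cas}(\lambda)$ exactly when it is a $V_w$ with $\ell(w)=p$. Each $V_w$ occurs once in $\Lambda B$.

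**(F2)** [6] We have $\sum_{w\in W^0}x^{\ell(w)}=\prod_i(1-x^{e_i})^{-1}$.

**(F3)** [14] The composition factors of the kernel of $\Delta_w\to L_w$ are modules $L_{w'}$ with $\ell(w')>\ell(w)$ and $n_{w'}>n_w$.

**(F4)** [16][3] Regard ghost operators as invariant forms on the affine Grassmannian $LG/G$, with $c$ as the Maurer-Cartan form. Integration identifies their cohomology under $[J,\cdot]$ with the algebra $H^*(LG/G;\mathbb C)$. This algebra is freely generated by the integrals over $S^2$ of the characteristic classes $P_i$ of the tautological bundle on $LG/G\times S^2$.

## 3. Abelianization

Lian-Linshaw showed that the classical map from the cohomology of $G$ to that of $T$ has no chiral extension. We shall instead localize the relative complex to the regular semisimple locus.

### 3.1. Torsion-freeness

Give $c_n,\gamma_n$ *height* $1$ and $b_n,\beta_n$ height $-1$ for $n\neq0$. Give the zero modes height $0$. This defines a grading of $C(M)$ which is bounded in each weight.

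The operators $\hat P_i=P_i(\gamma)(-1)$ preserve weight, and they commute with each other and with $J$ and $K$. Each equals $P_i(\gamma_0)$ plus terms of positive height. Hence every weight space of $C(M)$ is a finitely generated module over
$$\mathcal Z=\mathbb C[\hat P_1,\dots,\hat P_r]\cong H_G^*(pt).$$
For a nonzero homogeneous invariant polynomial $f$, localizing at the corresponding element of $\mathcal Z$ amounts to inverting $f(\gamma_0)$ in $\mathcal S$. We indicate this by a subscript $f$.

The next lemma is a chiral version of an argument for invariant differential operators (cf. [17]).

**Lemma 3.1.** *Let $X$ be either $C(M)$, or $C\otimes\Lambda[\epsilon_i]$ with differential $J+\sum\epsilon_iv_i$, where the $v_i$ are finitely many even ghost operators commuting with $J$. Then $H(X)\to H(X_f)$ is injective for every $f$. Thus $H(X)$ is torsion-free over $\mathcal Z$.*

Proof: We may assume $\deg f>0$. Suppose $x\in X$ is the coboundary of $x'\in X_f$. Put $F=f^k(\gamma)$ and $a=\bar f^{\,k}(\beta)$, where the bar conjugates coefficients in a basis of the compact real form. Both fields commute with $\Theta$, so their modes commute with the differential.

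Let $n=k\deg f-1$. By Wick's theorem, $a\circ_iF=0$ for $i>n$, and $a\circ_nF$ is a scalar $\kappa$. This scalar is a nonzero multiple of the squared norm of $f^k$, so $\kappa\neq0$.

The grading $\mathrm{wt}+\nu$ is non-negative on $\mathcal S$, and $a(i)$ lowers it by $i+1$. So there is an $l\ge0$, *independent of $k$*, such that $a(i)x=0$ for $i\ge l$. The Jacobi identity now gives
$$\kappa\,x=\sum_{i=0}^n(-1)^i\binom ni\,a(l+n-i)\,F(i-l-1)\,x. \tag{3.1}$$

Let $w$ bound both the weights of the $\mathcal S$-components of $x'$ and the order of their poles along $f$. The operator $F(i-l-1)$ raises weight by at most $l$. It is a sum of products of $s$ nonzero modes of $\gamma$ with derivatives of order $s$ of $f^k$, evaluated at $\gamma_0$. The terms with $s>2w+l$ kill $x'$.

Hence $F(i-l-1)x'\in X$ as soon as $k\ge3w+l$. Then (3.1) exhibits $x$ as a coboundary in $X$. $\square$

### 3.2. A vanishing theorem

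Let $\delta$ be the discriminant. Its nonvanishing locus is $\mathfrak g^{rs}=(G/T\times\mathfrak t^{reg})/W$.

**Theorem 3.2.** *Let $M$ be a direct summand of $M_1\otimes M_2$, where $M_1,M_2$ are modules of opposite nonzero levels. Then $\Phi^m(M)=0$ for $m\ne0$.*

Proof: We may take $M=M_1\otimes M_2$. Since $M^\vee$ has the same shape, we may take $m>0$. By Lemma 3.1, it suffices to treat $C(M)_\delta$. Taking $d''$-cohomology first, we are reduced to showing that
$$H^j_{\mathfrak g[t]}(\mathcal S_\delta\otimes M\otimes\Lambda^pB)=0\qquad (j>0).$$

Filter $\mathcal S_\delta$ by the number of $\beta$'s. The associated graded $\mathfrak g[t]$-module is $\mathcal O(\mathfrak g^{rs}_\infty)\otimes\mathrm{Sym}\,B$, where the subscript $\infty$ denotes the arc space. Put $Y=\mathrm{Sym}\,B\otimes M\otimes\Lambda^pB$. This is a rational $G_\infty$-module, and $H^j_{\mathfrak g[t]}$ is the rational cohomology of $G_\infty$.

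Arc spaces are compatible with étale covers, so $\mathfrak g^{rs}_\infty=(G_\infty/T_\infty\times\mathfrak t^{reg}_\infty)/W$. Since $G_\infty/T_\infty$ is affine, Shapiro's lemma for groups gives
$$H^j_{\mathfrak g[t]}\big(\mathcal O(\mathfrak g_\infty^{rs})\otimes Y\big)=\big(\mathcal O(\mathfrak t_\infty^{reg})\otimes H^j(\mathfrak t[t],\mathfrak t;Y)\big)^W.$$

The level of $M_1$ is nonzero, so $M_1$ is a sum of Fock modules over the Heisenberg algebra of $\mathfrak t$. It is therefore a sum of copies of the regular representation of the pro-unipotent radical of $T_\infty$. The same then holds for $Y$, which has $M_1$ as a tensor factor. So the right side vanishes for $j>0$. $\square$

### 3.3. The generic cohomology

Let $\mathcal F_{\mathfrak g}$ be the free supercommutative algebra on $\beta_{-n},\gamma_{-n},b_{-n},c_{-n}$, $n>0$. Let $\mathcal F_{\mathfrak t}$ be its analogue for $\mathfrak t$.

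**Lemma 3.3.** *The graded space associated with the height filtration on $H(C_\delta)$ is $(\mathcal O(\mathfrak t^{reg})\otimes\mathcal F_{\mathfrak t})^W$.*

Proof: No term of $J$ lowers height. The part that preserves it is
$$J_0=\pm\sum_{n\ne0}\langle[c_{-n},\gamma_0],\beta_n\rangle .$$
This is the Koszul differential that sends $\gamma_{-n}$ to $\pm[c_{-n},\gamma_0]$ and $b_{-n}$ to $\pm[\beta_{-n},\gamma_0]$. We have $C_\delta=(\mathcal O(\mathfrak t^{reg})\otimes\mathcal F_{\mathfrak g})^{N(T)}$, and $\mathrm{ad}\,\gamma_0$ is invertible on $\mathfrak t^\perp$. So the $J_0$-cohomology is the space in the statement.

The gradients $dP_i$ form a basis of $\mathfrak t$ at each point of $\mathfrak t^{reg}$. Hence this space is generated over $\mathcal O(\mathfrak g^{rs})^G$ by the pairings of the $dP_i(\gamma_0)$ with $\gamma_{-n},c_{-n},\beta_{-n},b_{-n}$.

Multiplication by these generators is, up to nonzero scalars, the term of lowest height in a mode of one of the fields
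$$P_i(\gamma),\qquad\langle dP_i(\gamma),\partial c\rangle,\qquad\langle dP_i(\gamma),\beta\rangle,\qquad\langle dP_i(\gamma),b\rangle .$$
All four are $J$-closed: the first two by invariance, and the others by Lemmas 7.7 and 7.8 of [18]. Applying their modes to the cocycles $\mathcal O(\mathfrak g^{rs})^G$, we lift every $J_0$-class to a $J$-cocycle. So the spectral sequence collapses. $\square$

Put
$$\Psi(y,q)=\prod_{n\ge1}\frac{(1+yq^n)(1+y^{-1}q^n)}{(1-q^n)^2}.$$

**Corollary 3.4.** *(a) $\sum_{m,n}\mathrm{rk}_{\mathcal Z}\mathbf V^m[n]\,y^mq^n=\Psi^r$.*

*(b) [4] The map $u_1^m:\mathbf V^{-m}\to\mathbf V^m$ is bijective for all $m\ge0$.*

Proof: Part (a) is immediate from the lemma. On $\mathcal F_{\mathfrak t}$, the operator $u_1$ is the raising operator of an $\mathfrak{sl}_2$-action whose Cartan element is the ghost number. So (b) holds for $H(C_\delta)$. By Lemma 3.1, $u_1^m$ is injective on $\mathbf V^{-m}$, and by duality it is bijective. $\square$

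**Lemma 3.5.** *Let $u$ be an even ghost operator that commutes with $J$ and vanishes when the $c_n$ are restricted to $\mathfrak t$. Then $u$ acts by zero on the cohomology of every complex $X=C\otimes\Lambda[\epsilon_i]$ as in Lemma 3.1.*

Proof: Let $\mathcal B$ be the algebra of $G$-invariant formal series of weight zero in the $c_n,\gamma_n$, $n\ne0$, with coefficients in $\mathcal O(\mathfrak g^{rs})$. It is supercommutative and acts on $C_\delta$. It is a complex under $[J,\cdot]$, and it is complete for the height filtration.

Restricting all variables to $\mathfrak t$ is a chain map to a complex with zero differential. As in Lemma 3.3, its kernel is acyclic for $[J_0,\cdot]$. By completeness, the kernel is acyclic for $[J,\cdot]$.

Thus $u=[J,v]$ with $v\in\mathcal B$. Since $v$ commutes with ghost operators, $u$ is null-homotopic on $X_\delta$. Now apply Lemma 3.1. $\square$

### 3.4. Supersymmetry

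By Corollary 3.4(b), $u_1$ and the ghost number extend to an $\mathfrak{sl}_2$-action on $\mathbf V$. Let $u_1^-$ be the lowering operator. Put
$$K^*=[u_1,K],\qquad h^*=[u_1^-,h].$$
The operator $K^*$ is a nonzero multiple of $\sum_n n\langle c_{-n},\gamma_n\rangle$. It acts on $C$ and commutes with $J$ and with all ghost operators.

In $\mathrm{End}\,\mathbf V$, the operator $K$ has weight $-1$ for $\mathfrak{sl}_2$ and is killed by $(\mathrm{ad}\,u_1)^2$. The operator $h$ has weight $1$ and is killed by $\mathrm{ad}\,u_1$. So $(K,K^*)$ and $(h^*,h)$ are doublets. Applying $\mathfrak{sl}_2$ to the relations $K^2=h^2=0$ and $[K,h]=\mathrm{wt}$, we find
$$[K,h]=-[K^*,h^*]=\mathrm{wt},$$
and all other brackets among these four operators vanish.

In each weight $n>0$ they therefore generate a Clifford algebra, and
$$\mathbf V[n]=\Lambda[h,h^*]\otimes\mathbf U[n],\qquad \mathbf U=\ker K\cap\ker K^*. \tag{3.2}$$
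The space $\mathbf U$ is $\mathfrak{sl}_2$-stable, and the space $\mathbf U_m$ of the introduction consists of its highest weight vectors of ghost number $m$. Put $\mathbf M_m=\ker u_1\cap\mathbf V^m$.

**Lemma 3.6.** *In each weight $n>0$, and for $m\ge1$,*
$$\ker(K^*|\mathbf M_m)=\mathbf U_m\oplus h\,\mathbf U_{m-1}=K^*\mathbf M_{m-1}.$$

Proof: By (3.2), $\ker K^*=\mathbf U\oplus h\mathbf U$. Since $h$ commutes with $u_1$, the first equality follows.

Let $v\in\mathbf U_m$ and $v'\in\mathbf U_{m-1}$. The vectors $h^*v-\frac1m h\,u_1^-v$ and $h^*hv'$ lie in $\mathbf M_{m-1}$. The operator $K^*$ sends them to $-nv$ and $-nhv'$. $\square$

## 4. Higher Cohomology of the Current Algebra

### 4.1. Wall crossing

We first recall translation out of a wall (cf. [15]), in the form that we need.

**Lemma 4.1.** *Let $w\in W^0$, and let $s_i$ be a simple reflection with $\ell(ws_i)<\ell(w)$. Then $ws_i\in W^0$, and there is an exact sequence*
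$$0\to\Delta_{ws_i}\to M\to\Delta_w\to0$$
*in which $M$ satisfies the hypothesis of Theorem 3.2.*

Proof: Let $\alpha$ be a positive root of $\mathfrak g$. Since $w\alpha_i<0$, the positive root $w^{-1}\alpha$ is different from $\alpha_i$. Hence $ws_i\in W^0$. For the same reason, if $\varpi$ is the $i$-th fundamental weight of $\hat{\mathfrak g}$, then $\mu=w(\rho-\varpi)-\rho$ is dominant for $\mathfrak g$.

Let $M_1$ be the integrable module of highest weight $\varpi$, and let $M_2$ be the generalized Verma module of highest weight $\mu$. Their levels are opposite and nonzero. The module $M_1\otimes M_2$ is filtered by generalized Verma modules, in order of increasing weight. Let $M$ be the generalized kernel of the Casimir operator on it.

By Weyl's character formula, the factors of $M$ come from the weights $w\xi$ of $M_1$ with $|\rho-\varpi+\xi|^2=|\rho|^2$. Every weight $\xi$ of $M_1$ satisfies
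$$|\xi|^2\le|\varpi|^2,\qquad (\rho-\varpi,\xi)\le(\rho-\varpi,\varpi);$$
for the first inequality see [13], Proposition 11.4. Equality holds in the second only for $\xi=\varpi$ and $\xi=\varpi-\alpha_i$. These two weights have multiplicity one, and they contribute $\Delta_w$ and $\Delta_{ws_i}$.

Finally, $-w\alpha_i$ is a positive root that is not a root of $\mathfrak g$. So $n_{ws_i}<n_w$, and $\Delta_{ws_i}$ is the submodule. $\square$

**Lemma 4.2.** *The map $\mathrm{Ext}^{\ell(w)}(\Delta_w,\Delta_1)\to\mathrm{Ext}^{\ell(w)}(\Delta_w,\mathbb C)$ is injective.*

Proof: By (F3), it suffices to show that $\mathrm{Ext}^j(\Delta_w,L_{w'})=0$ whenever $j>\ell(w)-\ell(w')$. This is clear if $j=0$ or if $n_{w'}>n_w$. We use descending induction on $n_{w'}$.

Embed $L_{w'}$ in the dual generalized Verma module $\nabla_{w'}$. This module is coinduced from $\mathfrak g[t^{-1}]$, so $\mathrm{Ext}^j(\Delta_w,\nabla_{w'})=0$ for $j\geq1$. Hence our group is a quotient of $\mathrm{Ext}^{j-1}(\Delta_w,\nabla_{w'}/L_{w'})$, which vanishes by (F3) and induction. $\square$

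Let $\phi_w$ span the line $\mathrm{Ext}^{\ell(w)}_{\mathfrak g[t]}(V_w,\mathbb C)$.

**Theorem 4.3.** *The cup product*
$$\phi_w:H^j_{\mathfrak g[t]}(\mathcal S\otimes V_w)\to\mathbf N^{j+\ell(w)}$$
*is bijective for $j\ge1$ and surjective for $j=0$.*

Proof: By Theorem 3.2, the sequence of Lemma 4.1 has a connecting map $\Phi^j(\Delta_w)\to\Phi^{j+1}(\Delta_{ws_i})$ that is bijective for $j\ge1$ and surjective for $j=0$. Splice these sequences along a reduced word for $w$. We get a class $\psi_w\in\mathrm{Ext}^{\ell(w)}(\Delta_w,\Delta_1)$ whose action on $\Phi$ has the stated properties.

By Lemma 4.2, $\psi_w$ is a scalar multiple of $\mathrm{Ind}\,\phi_w$. By Shapiro's lemma, $\mathrm{Ind}\,\phi_w$ acts as the cup product with $\phi_w$. If the scalar is nonzero, we are done. If it is zero, the target vanishes, and so does the source when $j\ge1$. $\square$

### 4.2. Chern-Simons operators

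We now represent the classes $\phi_w$ by operators whose relation to $K$ can be controlled.

Write $c=\sum c_nt^{-n}=a+c^+$, where $c^+=\sum_{n>0}c_nt^{-n}$. Regard $a+sc^+$, $0\le s\le1$, as a path of connections for the differential $D+dt\,\partial_t$. Their curvatures are
$$F_1=\gamma+dt\,\partial c,\qquad F_0=\big(\gamma-[a,c^+]\big)_{\ge0}+dt\,\partial a,$$
$$F_s=(1-s)F_0+sF_1-\tfrac12s(1-s)[c^+,c^+].$$
The subscript $\ge0$ selects the non-negative powers of $t$. No $F_s$ involves $c_0$, and each is at most linear in the creation modes $c_{-n}$.

Define
$$\tilde u_i=\mathrm{Res}\int_0^1P_i(c^+,F_s,\dots,F_s)\,ds,$$
where $P_i$ is polarized and $\mathrm{Res}$ takes the coefficient of $t^{-1}dt$. This is a $G$-invariant series of weight zero and degree $2e_i$, and it acts on $C$. Since $P_i(F_0)$ has no residue, the Chern-Simons formula gives
$$[D,\tilde u_i]=\pm\mathrm{Res}\,P_i(dt\,\partial c,\gamma,\dots,\gamma). \tag{4.1}$$

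Let $u_i$ be the part of $\tilde u_i$ that does not contain $\gamma$. For $i=1$ we recover the operator $u_1$, after rescaling.

The operator $\tilde u_i$ raises $j$ by at most $e_i$. Let $\bar u_i$ be the component that raises $j$ by exactly $e_i$. It is a multiple of
$$\mathrm{Res}\,P_i\big(c^+,dt\,\partial a,[a,c^+]_{\ge0},\dots,[a,c^+]_{\ge0}\big),$$
so it is a ghost operator of bidegree $(-e_i,e_i)$. The other components of $u_i$ have bidegrees $(-e_i-k,e_i-k)$ with $k>0$. Note that $\bar u_1=u_1$.

**Lemma 4.4.** *(a) Each $u_i$ commutes with $J$. For $i\ge2$, it vanishes when the $c_n$ are restricted to $\mathfrak t$.*

*(b) Each $\bar u_i$ commutes with $d''$, and its action on $R$ commutes with $d'$. For $i\ge2$, this action also commutes with $K'$. The bracket $[\bar u_1,K']$ is the component of $K^*$ of bidegree $(0,1)$.*

Proof: Setting $\gamma=0$ in (4.1) gives $[J,u_i]=0$. If in addition $c$ takes values in $\mathfrak t$, then $F_s$ is a multiple of $dt$. So $u_i$ vanishes when $e_i\ge2$.

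The right side of (4.1) raises $j$ by at most one. The component of (4.1) that raises $j$ by $e_i+1$ therefore says that $[d'',\bar u_i]=0$. For $e_i\ge2$, the component that raises $j$ by $e_i$ says that $[d'+K',\bar u_i]$ is a bracket with $d''$. Its two summands change $p$ by different amounts, so each acts by zero on $R$. For $i=1$, take bidegree components of $[J,u_1]=0$ and $[u_1,K]=K^*$. $\square$

Let $\mathcal P_p$ be the space of polynomials in $\bar u_1,\dots,\bar u_r$, regarded as indeterminates, that have bidegree $(-p,p)$.

**Lemma 4.5.** *The natural map $\mathcal P_p\to\mathrm{Ext}^p_{\mathfrak g[t]}(\Lambda^pB,\mathbb C)$ is bijective.*

Proof: The tautological bundle on $LG/G\times S^2$ is obtained by gluing trivial bundles over two discs along the loop $g$. On the inner disc, use the connection $a$, which extends holomorphically. On the outer disc, use $-\partial g\,g^{-1}dt$ multiplied by a radial cutoff. Along the circle, the latter is gauge equivalent to $c$.

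The characteristic form $P_i$ has zero integral over the inner disc, because the curvature contains no $d\bar t$. It vanishes on the outer disc, because every term of the curvature contains the angular form. So its integral over $S^2$ is the Chern-Simons term on the circle, which is a nonzero multiple of $u_i$. By (F4), the classes of the $u_i$ are algebraically independent.

The ghost operators with $p$ annihilation modes form a complex under $[d'',\cdot]$, which computes $\mathrm{Ext}^\bullet(\Lambda^pB,\mathbb C)$. By (F1) and (F2), this cohomology is concentrated in degree $p$ and has dimension $\dim\mathcal P_p$. It remains to prove injectivity.

Suppose an element of $\mathcal P_p$ is $d''$-exact. Then the same polynomial in the $u_i$ is cohomologous to a cocycle whose terms all have fewer than $p$ creation modes. The $d''$-cohomology vanishes off the diagonal, so such a cocycle is exact, by descending induction on the number of creation modes. Hence the polynomial is zero. $\square$

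### 4.3. The higher rows

The operator $\Omega$ commutes with $d'$, $d''$ and all ghost operators. Write $R=R_0\oplus R_{\ne0}$, where $R_0$ is its generalized kernel. By (2.1), the component $\sigma'$ of $\sigma$ of bidegree $(1,0)$ commutes with $d''$, and $[d',\sigma']=-\Omega$ on $R$. Hence
$$R_{\ne0}\ \text{ is acyclic for } d'. \tag{4.2}$$

For a graded subquotient $E$ of $\Lambda^pB$, the operator $\Omega$ acts in the same way on $H^*_{\mathfrak g[t]}(\mathcal S\otimes E)$.

**Lemma 4.6.** *If $E=V_\lambda$ lies in weight $n$, then $\Omega$ acts on $H^*_{\mathfrak g[t]}(\mathcal S\otimes E)$ by the scalar $n-\mathrm{cas}(\lambda)$. In particular, $\Omega=0$ on each $\mathbf N^j$.*

Proof: This is the argument of Casselman-Osborne [7]. The operator $\Omega$ is defined with any module $X$ of the same level in place of $\mathcal S$, and it is an endomorphism of the $\delta$-functor $X\mapsto H^*_{\mathfrak g[t]}(X\otimes E)$. In degree zero, the claim follows from the Sugawara formula. Every $X$ embeds in a module coinduced from $\mathfrak g[t^{-1}]$, which has no higher cohomology. The claim follows by dimension shifting. $\square$

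Identify the graded dual of $\mathcal P=\bigoplus\mathcal P_p$ with $\mathbb C[x_1,\dots,x_r]$, letting $\bar u_i$ act as $\partial/\partial x_i$. Define
$$\Pi:R^{p,j}\to\mathrm{Hom}(\mathcal P_p,\mathbf N^{p+j}),\qquad\Pi(v)(u)=uv.$$
By Lemma 4.6, $\Pi$ vanishes on $R_{\ne0}$.

**Lemma 4.7.** *For $j\ge1$, the map $\Pi$ is bijective on $R_0^{p,j}$. Moreover, $u_1:R_0^{1,0}\to\mathbf N^1$ is surjective.*

Proof: For each subquotient $E$ of $\Lambda^pB$, the cup product gives a natural map
$$\Pi_E:H^j_{\mathfrak g[t]}(\mathcal S\otimes E)_0\to\mathrm{Hom}\big(\mathrm{Ext}^p(E,\mathbb C),\mathbf N^{p+j}\big).$$
By (F1), the target is exact in $E$. By Lemma 4.5, $\Pi_E=\Pi$ when $E=\Lambda^pB$. In a given weight, only finitely many composition factors contribute, so we may use induction on the length of $E$.

Let $E$ be irreducible. Either $E=V_w$, and Theorem 4.3 applies, or both sides vanish by (F1) and Lemma 4.6.

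Now let $0\to E'\to E\to E''\to0$ be exact, and suppose that $\Pi_{E'}$ and $\Pi_{E''}$ are bijective for all $j\ge1$. Then the map of sources induced by $E'\to E$ is injective for all $j\ge1$. So the sources form a short exact sequence, and the five lemma applies.

The last assertion is the case $j=0$ of Theorem 4.3, applied to the submodule $V_{s_0}=\mathfrak g\,t^{-1}$ of $B$. $\square$

For $I\subset\{1,\dots,r\}$, put $\epsilon_I=\prod_{i\in I}\epsilon_i$ and $k_I=\sum_{i\in I}(2e_i-1)$. The symbol $\epsilon_I$ has ghost number and degree $-k_I$.

**Theorem 4.8.** *Let $j\ge1$.*

*(a) The spaces $\mathbf N^j=H^j(\mathfrak g[t],\mathfrak g;\mathcal S)$ have filtrations, compatible with $K^*$, such that*
$$\mathrm{gr}\,\mathbf N^j=\bigoplus_{I\subset\{2,\dots,r\}}\epsilon_I\,\mathbf M_{j+k_I}.$$

*(b) The map $d':R^{1,j}\to\mathbf N^j$ is zero.*

Proof: Consider the complexes
$$\mathcal K=C\otimes\Lambda[\epsilon_1,\dots,\epsilon_r],\qquad\mathcal K'=C\otimes\Lambda[\epsilon_2,\dots,\epsilon_r],$$
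with differential $J+\sum\epsilon_iu_i$, graded by ghost number. The $u_i$ kill $C^{0,\bullet}$, so $C^{0,\bullet}$ is a subcomplex of both.

*Step 1. We have $H^m(\mathcal K/C^{0,\bullet})=0$ for $m\ge0$.*

By (2.1) and Lemma 4.6, the summands on which $\Omega$ is invertible are acyclic, and we discard them. Filter by $s=p+\sum_{i\in I}e_i$. The quotient complex is the part with $s\ge1$, and the leading part of its differential is $d''+\sum\epsilon_i\bar u_i$.

Filtering next by $|I|$, we are reduced to the complex $\bigoplus R_0^{p,j}\epsilon_I$ with differential $\sum\epsilon_i\bar u_i$. This differential preserves $s$ and $\bar j=j-\sum_{i\in I}e_i$.

For $\bar j\ge1$, Lemma 4.7 identifies the $(s,\bar j)$ summand with the tensor product of $\mathbf N^{s+\bar j}$ and the degree $s$ part of the polynomial de Rham complex $\big(\mathbb C[x_i]\otimes\Lambda[\epsilon_i],\ \sum\epsilon_i\,\partial/\partial x_i\big)$. This is exact, since $s\ge1$.

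For $\bar j\le0$, the ghost number is $\bar j-p-\sum_{i\in I}(e_i-1)$. It is negative except on $R_0^{0,1}\epsilon_1$, and this space is the image of $R_0^{1,0}$ by Lemma 4.7. This proves the claim. Consequently $\mathbf N^j=H^j(\mathcal K)$ for $j\ge1$.

*Step 2. The cohomology of $\mathcal K$.*

Adjoin $\epsilon_2,\dots,\epsilon_r$ to $C$ one at a time. The connecting maps of the resulting long exact sequences are given by $u_2,\dots,u_r$. They vanish by Lemmas 4.4(a) and 3.5. So $H(\mathcal K')$ has a filtration, stable under $u_1$ and $K^*$, with graded pieces $\epsilon_I\mathbf V$ for $I\subset\{2,\dots,r\}$.

By Corollary 3.4(b), the map $u_1:H^m(\mathcal K')\to H^{m+2}(\mathcal K')$ is surjective on each graded piece when $m\ge-1$. Adjoining $\epsilon_1$, we get
$$\mathbf N^j=\ker\big(u_1|H^j(\mathcal K')\big)\qquad (j\ge1).$$
The graded pieces of this kernel are those listed in (a).

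*Step 3. Proof of (b).*

Let $v\in C^{1,j}$ satisfy $d''v=0$. For $i\ge2$, the operator $u_i$ lowers $p$ by at least two, so $u_iv=0$. Hence $d'v$ is the coboundary of $v$ in $\mathcal K'$. By Step 2, $\mathbf N^j$ injects into $H^j(\mathcal K')$. $\square$

**Remark 4.9.** *The alternating sum of the characters of all the $\mathbf N^j$ is the Euler characteristic of $C^{0,\bullet}$, which is an explicit integral over the compact group. So Theorem 4.8 also determines the character of the commutant $\mathbf N^0=\mathcal S^{\mathfrak g[t]}$ in terms of $\mathbf V$.*

Put $\mathbf E^j=H(R^{\bullet,j},d'+K')$. We write $\mathrm{ch}$ for the character with respect to degree and weight.

**Theorem 4.10.** *In each positive weight, and for $j\ge1$,*
$$\mathrm{ch}\,\mathbf E^j=\sum_{m\ge0}\mathrm{ch}\,\mathcal A_m\,\big(\mathrm{ch}\,\mathbf U_{m+j}+z^{-1}\mathrm{ch}\,\mathbf U_{m+j-1}\big).$$

Proof: For $v\in R^{p,j}$ and $u\in\mathcal P_{p-1}$, we have $ud'v=d'uv=0$ by Theorem 4.8(b). For $u\in\mathcal P_{p+1}$, we have $uv=0$, so Lemma 4.4(b) gives
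$$uK'v=K^*\,\frac{\partial u}{\partial\bar u_1}\,v.$$
Thus $\Pi$ is a chain map
$$(R^{\bullet,j},\ d'+K')\longrightarrow\Big(\bigoplus_p\mathbb C[x_1,\dots,x_r]_p\otimes\mathbf N^{p+j},\ x_1K^*\Big).$$
It preserves degree if $x_i$ is given degree $-2e_i$.

Filter both sides by $\nu$. This filtration is finite in each degree and weight. The leading differentials are $d'$ and $0$, so $\Pi$ is a quasi-isomorphism by (4.2) and Lemma 4.7.

The target is a direct sum indexed by the monomials in $x_2,\dots,x_r$. A monomial of charge $p$ contributes the complex
$$\mathbf N^{p+j}\xrightarrow{K^*}\mathbf N^{p+j+1}\xrightarrow{K^*}\cdots .$$
By Theorem 4.8(a) and Lemma 3.6, the graded pieces of this complex have cohomology only at the first term. There the cohomology is $\epsilon_I(\mathbf U_{m+j}\oplus h\mathbf U_{m+j-1})$, with $m=p+k_I$. Since $h$ has degree $-1$, the formula follows. $\square$

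## 5. The Chiral Point Algebra

For $j\ge0$, put
$$\tau_j=\bigoplus_{i<j}C^{\bullet,i}\ \oplus\ \ker\big(d''|C^{\bullet,j}\big).$$
Since $d'$ and $K'$ commute with $d''$, these are $D$-stable subspaces of $C$. The first of them is $\tau_0=\mathcal W_{bas}$.

**Lemma 5.1.** *In each weight $n>0$, and for $j\ge1$, there are exact sequences*
$$0\to H^k(\tau_j)\to(\mathbf E^j)^k\to H^{k+1}(\tau_{j-1})\to0 .$$

Proof: The complex $\tau_j/\tau_{j-1}$ maps onto $(R^{\bullet,j},d'+K')$. The kernel is $(C^{\bullet,j-1}/\ker d'')\oplus\mathrm{im}\,d''$. It is acyclic, because $d''$ maps the first summand bijectively onto the second. So $H(\tau_j/\tau_{j-1})=\mathbf E^j$.

By (2.1), the component of $h$ of bidegree $(0,1)$ commutes with $d''$. Hence $h\tau_{j-1}\subset\tau_j$. Since $[D,h]=n$, the inclusion $\tau_{j-1}\to\tau_j$ is null-homotopic. The long exact sequence therefore breaks up as stated. $\square$

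**Theorem 5.2.** *For every simple $G$, there is an isomorphism of degree-weight graded vector spaces*
$$\mathbf H_G^*(\mathbb C)\cong\bigoplus_{m\ge0}\mathcal A_m\otimes\mathbf U_m .$$

Proof: In weight zero, both sides are $S(\mathfrak g^*)^G$. Fix a weight $n>0$. By Lemma 5.1,
$$\mathrm{ch}\,H(\tau_{j-1})=z\,\mathrm{ch}\,\mathbf E^j-z\,\mathrm{ch}\,H(\tau_j).$$
All these spaces vanish for $j>n$. Hence
$$\mathrm{ch}\,\mathbf H^*_G(\mathbb C)[n]=\sum_{j\ge1}(-1)^{j-1}z^j\,\mathrm{ch}\,\mathbf E^j[n].$$
Substitute Theorem 4.10. For each $m$, the sum over $j$ telescopes to $\mathrm{ch}\,\mathcal A_m\ \mathrm{ch}\,\mathbf U_m[n]$. Both sides of the theorem are finite-dimensional in each degree and weight, so they are isomorphic. $\square$

Define
$$\mathcal V(y,z,q)=\sum_{m,\nu,n}\dim\mathbf V^m_\nu[n]\ y^mz^{2\nu}q^n .$$
Its $q^0$ term is $\mathcal V_0=\prod_i(1-z^{2e_i+2})^{-1}$.

**Corollary 5.3.** *For every simple $G$,*
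$$\chi(G)=\mathcal V_0+\mathrm{CT}_y\left[\frac{(1-y^2)\,(\mathcal V-\mathcal V_0)}{(1+yz^{-2})(1+y^{-1}z^{-2})}\ \prod_{i=2}^r\frac{1+y^{2e_i-1}}{1-y^{e_i}z^{-e_i}}\right]. \tag{5.1}$$
*Here the first quotient is a Laurent polynomial in $y$ in each weight, the product is expanded in non-negative powers of $y$, and $\mathrm{CT}_y$ takes the constant term. Moreover,*
$$\sum_n\mathrm{rk}_{\mathcal Z}\,\mathbf H_G^*(\mathbb C)[n]\,q^n=1+\mathrm{CT}_y\left[\frac{(1-y^2)(\Psi^r-1)}{(1+y)(1+y^{-1})}\prod_{i=2}^r\frac{1+y^{2e_i-1}}{1-y^{e_i}}\right].$$

Proof: By (3.2), dividing $\mathcal V-\mathcal V_0$ by $(1+yz^{-2})(1+y^{-1}z^{-2})$ gives the character of $\mathbf U$ in positive weights. For $m\ge0$, multiplying by $(1-y^2)y^m$ and taking the constant term extracts $z^{-m}\mathrm{ch}\,\mathbf U_m$. The product over $i$ equals $\sum_m y^mz^m\,\mathrm{ch}\,\mathcal A_m$. This gives (5.1).

The rank of a finitely generated graded $\mathcal Z$-module is the value at $z=1$ of its character divided by $\mathcal V_0$. Now apply Corollary 3.4(a). $\square$

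In weight one the rank is $r$, in agreement with the isomorphism $\mathbf H_G^*(\mathbb C)[1]\cong\mathrm{Hom}_G(\mathfrak g,S(\mathfrak g^*))$ of [18]. In weight two the rank is $r^2+2r$.

**Corollary 5.4.** *$\mathbf H_G^*(\mathbb C)$ is concentrated in even degrees if and only if $G$ has type $A_1$ or $A_2$.*

Proof: We first check that every $\mathbf U_m$ is nonzero. Let $n$ be the least weight in which $y^{m+1}$ occurs in $\Psi^r$. Since $\mathbf V$ is torsion-free, $m+1$ is the largest ghost number in $\mathbf V[n]$. By (3.2), $m$ is the largest ghost number in $\mathbf U[n]$, so $\mathbf U_m\ne0$.

An element of $x_2^{a_2}\cdots x_r^{a_r}\epsilon_I\otimes\mathbf U_m$ in Theorem 5.2 has degree $2\nu-\sum a_ie_i$. So odd classes exist exactly when some $e_i$ with $i\ge2$ is odd. This happens in every type except $A_1$ and $A_2$. $\square$

## 6. Unitary Case

To make (5.1) explicit for $SU(N)$, we write $\mathcal V$ as an Euler characteristic. We use the Jordan quiver with framing $\mathbb C^{1|1}$, which was introduced in this setting by Arakawa-Kuwabara-Möller [2].

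Put $(q)_\infty=\prod_{n\ge1}(1-q^n)$ and $\theta(x)=\prod_{n\ge1}(1-xq^{n-1})(1-x^{-1}q^n)$.

**Theorem 6.1.** *The character $\chi(SU(N))$ is given by (5.1), with $r=N-1$, $e_i=i$, and*
$$\mathcal V=\frac{(1+y)\,(q)_\infty^{2N}}{N!\ \theta(-y)\,\theta(z^2)^{N-1}}\ \mathrm{CT}_{\zeta_1,\dots,\zeta_N}\prod_{i\ne j}\frac{\theta(\zeta_i/\zeta_j)}{\theta(z^2\zeta_i/\zeta_j)}\prod_{i=1}^N\frac{\theta(-yq^{1/2}\zeta_i)}{\theta(q^{1/2}\zeta_i)} .$$
*The integrand is expanded in powers of $q^{1/2}$, with coefficients that are Laurent series in $z$.*

Proof: We work with $GL_N$ and the trace form. The proofs of Lemma 3.1 and Theorem 3.2 apply to this group without change.

The space $\mathbf V(\mathfrak{gl}_N)$ is the tensor product of $\mathbf V(\mathfrak{sl}_N)$ and the free fields of the center. The latter have character $\theta(-y)/\big((1+y)\theta(z^2)\big)$. So the ranks of $\mathbf V(\mathfrak{gl}_N)$ are given by $\Psi^N$.

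Let $\mathcal Q=\mathcal E(\mathbb C^N)\otimes\mathcal S(\mathbb C^N)$ be the polynomial chiral de Rham complex of $\mathbb C^N$, with all generators in weight $\frac12$. Grade it by fermion number, $\mathcal Q=\bigoplus\mathcal Q^m$. Its differential $\mathfrak d$ preserves weight, commutes with the currents of $\mathfrak{gl}_N$, and has cohomology $\mathbb C$ [21].

The two tensor factors of $\mathcal Q$ have levels $1$ and $-1$. So Theorem 3.2 applies to each $\mathcal Q^m$. Comparing the two spectral sequences of the double complex $C(\mathcal Q^\bullet)$, we get
$$\mathbf V^m(\mathfrak{gl}_N)=H^m\big(\Phi^0(\mathcal Q^\bullet),\mathfrak d\big). \tag{6.1}$$

We claim that $\mathfrak d=0$ in (6.1). The rank of $\Phi^0(\mathcal Q^m)[n]$ is the alternating sum of the ranks of the terms of $C(\mathcal Q^m)[n]$. For a finite-dimensional $G$-module $E$, the module $(\mathcal O(\mathfrak g)\otimes E)^G$ has rank $\dim E^T$. In the alternating sum, the modes $\beta_{-n},\gamma_{-n}$ cancel against $b_{-n},c_{-n}$. So the generating function of the ranks is the character of $\mathcal Q^T$, which is
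$$\left(\mathrm{CT}_\zeta\frac{\theta(-yq^{1/2}\zeta)}{\theta(q^{1/2}\zeta)}\right)^N=\Psi^N .$$
Here we used Kronecker's identity
$$\frac{\theta(-yx)}{\theta(x)}=\frac{\theta(-y)}{(q)_\infty^2}\sum_{k\in\mathbb Z}\frac{x^k}{1+yq^k},\qquad |q|<|x|<1 .$$

Thus the complex in (6.1) has the same ranks as its cohomology, and the image of $\mathfrak d$ is a torsion module. By Lemma 3.1, this image is zero.

It follows that the character of $\mathbf V^m(\mathfrak{gl}_N)$ is the Euler characteristic of $C(\mathcal Q^m)$. We compute it by Weyl's integration formula, and divide by the character of the center. This gives the stated expression for $\mathcal V$. $\square$

## 7. Concluding Remarks

We have determined the chiral point algebra of every simple group as a graded vector space. With Theorem 1.6 of [19], this gives the positive weight part of $\mathbf H_G^*(\mathcal Q'(M))$ for every $G$-manifold $M$.

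Two things are not done here. First, outside type $A$ we have no closed formula for the series $\mathcal V$ that enters (5.1), although the ranks and the parity statement are explicit for all $G$. Second, the isomorphism (1.1) is additive, and we have not determined the circle products in terms of it. Those products would be needed to decide whether $\mathbf H_G^*(\mathbb C)$ is finitely generated, which is Question 8.2 of [19].
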